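\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Proofs by example at optimal precision}
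\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matschke showed that a polynomial $g$ vanishes on an irreducible $d$-dimensional variety $X=V(f_1,\ldots,f_m)\subseteq\AA^n$ once it nearly vanishes at one generic approximate point of~$X$. For polynomials of degree $D$ and height $H$, his theorem asks for a precision of order at least $D^{n+(m+1)d}H$ digits. We reduce this to $O_n(D^nH)$ for bounded points and all $H\geq\log 2D$, and we show that this order is best possible.

The example is required to lie near $d$ test hypersurfaces, and one random choice of these serves all instances of the given size. For $H\geq D$ we also give a deterministic criterion for genericity. On every $X$ it is met by examples of optimal precision, and it yields a scheme in closed form with precision $O_n(D^{2n-d}H)$.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

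\section{Introduction}

\subsection{Motivation}

How accurate must a single example be in order to prove an algebraic identity? Let $X=V(f_1,\ldots,f_m)\subseteq\AA^n$ be irreducible of dimension $d$, and suppose we want to prove $g|_X=0$. Assume that all these polynomials have degree at most $D$ and logarithmic height at most~$H$.

Matschke~\cite[Thm.~4.1]{Mat} proved that it suffices to exhibit one point $P=(p_1,\ldots,p_n)$ at which all $f_i$ and $g$ are smaller than an explicit $\eps$, provided that $P$ is sufficiently generic. His condition for genericity is that each of the heights $h(p_1),\ldots,h(p_d)$ exceeds all earlier heights by a factor $nD^{m+1}$. These factors accumulate. As a result, his $\eps$ satisfies
\[
\log(1/\eps)\ \geq\ D^{n+(m+1)d}\,h(f_1,\ldots,f_m,g).
\]
Since $m\geq n-d$, the exponent of $D$ can exceed $n^2/4$. We show that the correct exponent is $n$, whatever $d$ and $m$ are.

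\subsection{Main theorem}

We state the results here over $\QQ$ with the usual absolute value. Section~\ref{secScheme} treats all number fields and all places. We write $a\ll_n b$ or $a=O_n(b)$ if $a\leq cb$ for an effective constant $c$ that depends only on~$n$.

\begin{theorem}[Robust main theorem over $\QQ$]\label{thmIntro}
Let $n,D\geq1$ and $H\geq\log 2D$. Choose $u_1,\ldots,u_n\in\ZZ[x_1,\ldots,x_n]$ independently and uniformly among the polynomials of degree at most $5n^2D$ and height at most $315n^3H$. With probability at least $1-e^{-H}$ they have the following property.

Let $f_1,\ldots,f_m,g\in\ZZ[x_1,\ldots,x_n]$ be any polynomials of degree at most $D$ and height at most $H$ such that $X=V(f_1,\ldots,f_m)$ is irreducible over $\QQ$, and let $d=\dim X$. Let $R\geq1$ and
\[
\log\eps:=-(3n)^{3n+9}D^n(H+\log R).
\]
If $f_1,\ldots,f_m,u_1,\ldots,u_d,g$ all have absolute value at most $\eps$ at some $P\in\CC^n$ with $\max_i|p_i|\leq R$, then $g|_X=0$.
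\end{theorem}

The test polynomials $u_j$ are chosen once, before $X$ and $g$ are known. They take the place of the polynomials $x_j-p_j$ in~\cite{Mat}.

\paragraph{Sharpness.}
No other notion of genericity can improve on the order $D^nH$, even if the example is tailored to~$X$.

\begin{theorem}[Lower bound]\label{thmLower}
Let $1\leq d\leq n$, $D\geq2$, $H>0$, and $N:=\binom{n+D-1}{n}\geq D^n/n!$. The variety
\[
X=V\big(x_{i+1}^D-x_i \mid d\leq i<n\big)\subseteq\AA^n
\]
is irreducible of dimension $d$. For every $R\geq1$ and every $P\in\CC^n$ with $\max_i|p_i|\leq R$ there is a $g\in\ZZ[x_1,\ldots,x_n]$ of degree less than $D$ and height at most $H$ such that $g|_X\neq0$ and
\[
\log|g(P)|\ \leq\ -(N/2-1)H+D\log R+\log 6N.
\]
\end{theorem}

So for large $D$, every scheme whose example depends on $g$ only through $D$ and $H$ has $\log(1/\eps)+D\log R\gg_n D^nH$. The left hand side measures the number of digits carried while evaluating $g(P)$.

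\paragraph{Examples with a certificate.}
We know no efficient way to confirm that a given choice of $u_1,\ldots,u_n$ is a good one. The next theorem provides a condition that can be checked on the example itself.

\begin{theorem}[Deterministic criterion over $\QQ$]\label{thmIntroDet}
Let $H\geq D$, and let $X$ be as in Theorem~\ref{thmIntro} with $d\geq1$. There are explicit integer polynomials $\Psi_1,\ldots,\Psi_{d-1}$ of degree $O_n(D)$ and an explicit $\Theta\ll_n D^{n-1}H$, depending only on $n,d,D,H$, such that the following holds for all $g$ of degree at most $D$ and height at most~$H$.
\begin{enumerate}
\item If $Q$ is an algebraic point of $X\cap V(\Psi_1,\ldots,\Psi_{d-1})$ with $[\QQ(Q):\QQ]\,h(Q)>\Theta$, then $g(Q)=0$ implies $g|_X=0$.
\item There is such a point $Q$, independent of $g$, for which an approximation to $O_n(D^nH)$ digits suffices to decide whether $g|_X=0$.
\item Let $P\in\CC^n$ satisfy $\max_j|p_j|\leq R$, where $R\geq1$, and let one coordinate $p_i$ be a rational number whose height exceeds an explicit bound of size $O_n(D^{n-d}H)$. There is an explicit $\eps$ with $\log(1/\eps)\ll_n D^n(h(p_i)+\log R)$ such that $g|_X=0$ whenever all $f_j$, all $\Psi_j$, and $g$ have absolute value at most $\eps$ at~$P$.
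\end{enumerate}
\end{theorem}

The point in part~2 is found by random trial, and part~1 then certifies it. Part~3 involves no search. It lowers Matschke's exponent $n+(m+1)d$ to $2n-d$, which still exceeds the optimum by the codimension of~$X$.

\paragraph{Basic idea.}
We need a hypersurface $V(u)$ that contains no component $W$ of any variety defined in degree $D$ and height $H$. A plain union bound fails, because there are very many such $W$ and some of them, such as the origin, lie on $V(u)$ with fairly large probability. But a $W$ on which random polynomials often vanish is also often cut out by $n$ random polynomials. B\'ezout's inequality therefore bounds the sum of a fixed power of these probabilities. We then show that enlarging degree and height by factors depending only on $n$ raises each probability to a still higher power.

\subsection{History}

\paragraph{Proving by example.}
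For theorems of plane geometry the method goes back to Hong~\cite{Hong}. Zhang, Yang and Deng~\cite{ZYD} gave a variant with a grid of examples. Rapidly growing sequences also serve as generic points in the witness theorem of Blum, Cucker, Shub and Smale~\cite{BCSS} and in work of Koiran~\cite{Koi}. We are not aware of an earlier improvement of the bounds in~\cite{Mat}.

\paragraph{Random tests.}
The idea that one random object can test a whole class of polynomials is that of the correct test sequences of Heintz and Schnorr~\cite{HS}; see also Pardo and Sebasti\'an~\cite{PS}. Such sequences consist of many points. The double count in our Lemma~\ref{lemCount} is in the style of Clarkson and Shor~\cite{CS}.

\paragraph{Evasive varieties.}
Dvir, Koll\'ar and Lovett~\cite{DKL} used sums of powers with coprime exponents to cut every variety of given dimension and degree down to a finite set. Lim, Nie and Zeng~\cite{LNZ} studied how small the degrees in such a statement can be. The exponents in~\cite{DKL} exceed the degree of the variety, which for us can be $D^{n-d+1}$. Our $\Psi_j$ have a similar shape, but their exponents are only a multiple of the degree $D$ of the \emph{equations}. We analyse them by vanishing subsums, as Masuda and Noguchi~\cite{MN} do in their construction of hyperbolic hypersurfaces.

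\paragraph{\L{}ojasiewicz inequalities.}
Theorem~\ref{thmLoj} is a variant of~\cite[Thm.~3.1]{Mat}, which rests on the arithmetic Nullstellensatz of Krick, Pardo and Sombra~\cite{KPS}. Our proof uses the embedding of Jelonek~\cite{Jel}, whose arithmetic use is due to D'Andrea, Krick and Sombra~\cite{DKS}.

\section{Prerequisites from diophantine geometry}

\subsection{Heights}

Let $K$ be a number field of degree $k$, and write $K[x]=K[x_1,\ldots,x_n]$. The absolute value $|\cdot|_v$ at a place $v$ of $K$ is normalized to extend a standard one of $\QQ$. We extend it to an algebraic closure $\CC_v\supseteq\Qbar$ of $K_v$, and we use the maximum norm on vectors. The height of a finite set $S\subset K$ is
\[
h(S):=\frac1k\sum_v[K_v:\QQ_v]\,\log\max\big(1,\max_{a\in S}|a|_v\big).
\]
It does not change when $K$ is enlarged. The height of a point, or of a list of polynomials, is the height of the set of all coordinates or coefficients. For $Q\in\Qbar^n$ put $\Delta(Q):=[K(Q):K]$.

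We use Liouville's inequality $\big|\log|a|_v\big|\leq[\QQ(a):\QQ]h(a)$ for $a\in\Qbar^*$. Cauchy's root bound at all places gives
\begin{equation}\label{eqRoot}
h(z)\leq h(a_0,\ldots,a_r)+\log2\qquad\text{if }\textstyle\sum_j a_jz^j=0\text{ and some }a_j\neq0.
\end{equation}

\paragraph{Boxes of polynomials.}
Fix a $\ZZ$-basis $\omega_1=1,\ldots,\omega_k$ of $\OK$. For $f\in\OK[x]$ let $\|f\|$ be the largest absolute value of a coordinate of a coefficient of $f$ in this basis. Put
\[
\cP(E,B):=\{f\in\OK[x]\mid \deg f\leq E,\ \|f\|\leq B\}.
\]
Fix a constant $c_K\geq0$ with the following two properties.
\begin{enumerate}
\item The numbers $k$, $|\disc K|^{1/(2k)}$, and $\sum_j|\tau\omega_j|$ for $\tau:K\to\CC$ are at most $e^{c_K}$.
\item For every $f\in K[x]$ there is a $\lambda\in K^*$ with $\lambda f\in\OK[x]$ and $\|\lambda f\|\leq e^{h(f)+c_K}$.
\end{enumerate}
To see that the second can be achieved, let $f\neq0$ and let $\mathfrak c$ be the fractional ideal generated by its coefficients. Minkowski's theorem gives a non-zero $\lambda\in\mathfrak c^{-1}$ such that all conjugates of all coefficients of $\lambda f$ have absolute value at most $|\disc K|^{1/(2k)}e^{h(f)}$. We take $c_\QQ=0$.

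\begin{lemma}[Siegel's lemma, {\cite[Thm.~2.9.19]{BG}}]\label{lemSiegel}
Consider $M$ linear forms in $N>rM$ unknowns whose coefficients lie in an extension of $K$ of degree $r$ and together have height at most $h$. They have a common zero in $K^N$ with one coordinate equal to $1$ and with height at most $c_K+\frac{rM}{N-rM}\big(h+\frac12\log N\big)$.
\end{lemma}

\begin{lemma}[Gelfond's inequality, {\cite[Thm.~1.6.13]{BG}}]\label{lemGelfond}
Let $\mu$ and $\nu$ be polynomials over $K$, each with a coefficient equal to $1$, and let $t$ be the sum of the partial degrees of $\nu$. If $\mu$ divides $\nu$, then $h(\mu)\leq h(\nu)+t\log2$.
\end{lemma}

\subsection{Geometric and arithmetic B\'ezout inequalities}

Varieties may be reducible. Components are taken over $\Qbar$ unless we say otherwise, and $\deg V$ is the sum of the degrees of all components of $V$. In particular $\deg V$ bounds their number. For polynomials $f_i$ of degree at most $D\geq1$, B\'ezout's inequality and~\cite[Prop.~2.3]{HS} give
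\begin{equation}\label{eqBezout}
\deg\big(V\cap V(f_1,\ldots,f_m)\big)\leq D^{\min(n,m)}\deg V.
\end{equation}

In Sections~\ref{secGeneric} and~\ref{secDichotomy} we use the height $h(V)$ of a variety from~\cite{KPS}; see also~\cite[Sect.~2]{Mat}. It is the sum of the heights of the components, these are non-negative, and $h(\{Q\})\geq h(Q)$ for a point $Q$. Let $F_1,\ldots,F_s,u$ have degree at most $E\geq1$, let $r=\min(n,s)$, and let $C$ be a curve. The arithmetic B\'ezout inequalities of~\cite{KPS} give
\begin{align}
h(V(F_1,\ldots,F_s))&\leq rE^{r-1}h(F_1,\ldots,F_s)+2nE^r\log(n+1),\label{eqArith1}\\
h(C\cap V(u))&\leq E\,h(C)+\big(h(u)+E\log(n+1)\big)\deg C.\label{eqArith2}
\end{align}

\begin{lemma}[Cutting out a component]\label{lemCut}
Let $W$ be a component of $V\cap V(f_1,\ldots,f_m)$, and let $\phi_1,\ldots,\phi_r$ vanish on $W$, where $n-\dim W\leq r\leq n$. Suppose all $f_i$ and $\phi_j$ have degree at most $D$, and let $T\geq2nD^n\deg V$ be an integer. For at least half of the matrices $(s_{ji})\in\{0,\ldots,T-1\}^{r\times m}$, the variety $W$ is a component of
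\[
V\cap V(\phi_1+\rho_1,\ldots,\phi_r+\rho_r),\qquad\text{where }\rho_j:=\textstyle\sum_is_{ji}f_i.
\]
\end{lemma}

\begin{proof}
Choose the rows at random, one after the other. Put $V_0:=V$ and $V_j:=V_{j-1}\cap V(\phi_j+\rho_j)$, so that $W\subseteq V_j$. Let $Z$ be a component of $V_{j-1}$ that strictly contains $W$. Some $f_i$ does not vanish on $Z$, so $\phi_j+\rho_j$ vanishes on $Z$ with probability at most $1/T$. By~\eqref{eqBezout}, with probability at least $1/2$ this happens for no $j$ and no $Z$. In that case, by induction, every component of $V_j$ that strictly contains $W$ has dimension at most $n-j$. For $j=r$ there can be no such component.
\end{proof}

\subsection{Curves defined in low degree}

The next lemma combines Castelnuovo's argument with an interpolation property of the kind studied by Chardin and Philippon~\cite{CP}.

\begin{lemma}[Hilbert function and genus]\label{lemCurve}
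Let $Y\subseteq\AA^n$ be defined by polynomials of degree at most $D$. Let $C$ be a union of one-dimensional components of $Y$, and let $\delta=\deg C$. Let $\chi(t)$ be the dimension of the space of restrictions to $C$ of polynomials of degree at most $t$. Then
\[
\chi(t)\geq\big(t-(n-1)D+1\big)\delta.
\]
If $C$ is irreducible over $\Qbar$, then its geometric genus $\mathfrak g$ is at most $(n-1)D\delta$.
\end{lemma}

\begin{proof}
We work over $\CC$ and may assume $n\geq2$. A general hyperplane $\Pi=V(\lambda)$ meets $C$ in a set $\Gamma$ of $\delta$ points, all isolated in $Y\cap\Pi$. They are isolated common zeros on $\Pi\cong\CC^{n-1}$ of $n-1$ general linear combinations $G_1,\ldots,G_{n-1}$ of the equations of~$Y$.

Write $G_i(y)-G_i(x)=\sum_ja_{ij}(x,y)(y_j-x_j)$ with $\deg a_{ij}<D$. For $Q\in\Gamma$ consider the local residue
\[
b_Q(x):=\Res_{y=Q}\frac{\det(a_{ij}(x,y))\,dy}{G_1(y)\cdots G_{n-1}(y)}.
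\]
It is a polynomial of degree at most $(n-1)D$. The transformation law for residues~\cite[Ch.~5]{GH} gives $b_Q(Q)=1$. Let $Q'\in\Gamma$ be different from $Q$. By Cramer's rule, each $(y_j-q'_j)\det(a_{il}(Q',y))$ lies in the ideal of the $G_i$, and some $y_j-q_j'$ is a unit at $Q$. Hence $b_Q(Q')=0$.

So for $t\geq(n-1)D$, restriction to $\Gamma$ maps the polynomials of degree at most $t$ onto $\CC^\delta$. It kills the multiples of $\lambda$, and $\lambda$ is not a zero divisor on $C$. Thus $\chi(t)\geq\chi(t-1)+\delta$ for these $t$, which gives the first claim. If $C$ is irreducible and $t$ is large, then $\chi(t)\leq t\delta+1-\mathfrak g$ by Riemann--Roch. This gives the second claim.
\end{proof}

The degree of a non-zero rational function on a smooth projective curve is its number of poles, counted with multiplicity.

\begin{theorem}[Brownawell--Masser~\cite{BM}]\label{thmBM}
Let $t_1,\ldots,t_r$, $r\geq2$, be non-zero rational functions on a smooth projective complex curve of genus $\mathfrak g$, with all zeros and poles in a finite set $S$. Suppose that $\sum_it_i=0$ and that no non-empty proper subsum vanishes. Then $\deg(t_i/t_j)\leq\binom{r-1}{2}(|S|+2\mathfrak g)$ for all $i,j$.
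\end{theorem}

\section{An effective \L{}ojasiewicz inequality}

Compared with~\cite[Thm.~3.1]{Mat}, the following inequality adds only the logarithm of the degree to the height, at the price of a worse dependence on $n$. This gives the range $H\geq\log2D$ in the main theorem.

\begin{theorem}[\L{}ojasiewicz inequality for the empty variety]\label{thmLoj}
Let $F_1,\ldots,F_s\in K[x]$ have no common zero. Suppose their degrees are at most $E\geq1$ and $h(F_1,\ldots,F_s)\leq h$. If $P\in\CC_v^n$ and $\max(1,|P|_v)\leq R$, then
\[
\log\max_i|F_i(P)|_v\ \geq\ -2k(n+2)^{n+2}E^n\big(h+c_K+16n\log2E+\log R\big).
\]
\end{theorem}

\begin{proof}
We may assume that the $F_i$ are linearly independent, so $s\leq(E+1)^n$. Put
\[
T:=(E+1)^{n+1},\qquad L:=2(n+2)\big((n+1)E\big)^n.
\]
The map $(x,z)\mapsto(x,zF_1(x),\ldots,zF_s(x))$ is a closed embedding of $\AA^{n+1}$, since the $F_i$ generate the unit ideal. Its image has degree at most $T$. The part at infinity of the image has dimension $n$, and we cut it down to the empty set by $n+1$ linear forms. Each form has to avoid at most $T$ components, so we can take its coefficients in $\{0,\ldots,T\}$.

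Let $\psi_0,\ldots,\psi_n\in K[x,z]$ be the pull-backs of these forms. They define a finite map $\AA^{n+1}\to\AA^{n+1}$. Hence $z$ is integral over the polynomial ring $K[\psi]$, and the ideal of relations among $\psi_0,\ldots,\psi_n,z$ is generated by one polynomial $\mu(y_0,\ldots,y_n,z)$ that is monic in~$z$.

To bound $\mu$, we look for a relation $\nu$ of degree less than $L$ in each variable. It has $L^{n+2}$ unknown coefficients. The identity $\nu(\psi,z)=0$ imposes at most $((n+1)EL)^n(n+2)L=L^{n+2}/2$ linear equations. Each $\psi_j$ is a sum of at most $n+s(E+1)^n\leq T^2$ terms, whose coefficients are $1$ or coefficients of the $F_i$, multiplied by integers of size at most $T$. So the linear system has height at most $(n+1)L(h+3\log T)$. Take $\nu$ from Lemma~\ref{lemSiegel}. As $\mu$ divides $\nu$, its partial degrees are less than $L$, and Lemma~\ref{lemGelfond} gives
\[
h(\mu)\leq c_K+(n+2)L(h+3\log T+2).
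\]

Choose $i$ with $|F_i(P)|_v$ maximal, and put $z_0:=1/F_i(P)$. Then $|\psi_j(P,z_0)|_v\leq T(nR+s)\leq T^2R$. Since $z_0$ is a root of the monic polynomial $\mu(\psi(P,z_0),z)$,
\[
|z_0|_v\leq L^{n+2}e^{kh(\mu)}(T^2R)^{(n+1)L}.
\]
Therefore $\log|z_0|_v\leq k(n+2)L(h+c_K+5\log T+3+\log R)$. Finally $5\log T+3\leq8\log T\leq16n\log2E$.
\end{proof}

\section{Containment in test hypersurfaces}

\subsection{Random hypersurfaces}

Let $D\geq1$ be an integer and $H\geq\max(c_K,\log2D)$. Put
\begin{equation}\label{eqParam}
E:=5n^2D,\qquad B:=e^{315n^3H},\qquad A:=\big\lceil e^{6n^2H}\big\rceil.
\end{equation}
We have $\log2E\leq H+2n\leq4nH$, and hence
\begin{equation}\label{eqA}
A\geq e^{2H}(2E)^n\geq8E^n,\qquad A^{45n}\leq B.
\end{equation}
In particular $A\geq e^{c_K}\binom{n+E}{n}$, so the polynomials in $\OK[x]$ of degree at most $E$ form a lattice of rank at most~$A$.

For a variety $V\subseteq\AA^n$, let $\cW(V)$ be the set of all components of all varieties $V\cap V(f_1,\ldots,f_m)$, where $m\geq0$ and each $f_i\in K[x]$ has degree at most $D$ and height at most~$H$.

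\begin{theorem}[Containment in a random hypersurface]\label{thmRandom}
Let $\deg V\leq E^n$ and $\theta\in K[x]$. The proportion of $u\in\cP(E,B)$ for which $u+\theta$ vanishes on some member of $\cW(V)$ is at most $A^{-4}$.
\end{theorem}

The proof compares $\cP(E,B)$ with the smaller box $\cB:=\cP(D,A^7)$. For $W\in\cW(V)$, sort the elements of $\cB$ into classes according to their restrictions to $W$. Let $\pi(W)|\cB|$ be the size of a largest class. Varying the constant term shows that
\begin{equation}\label{eqPi}
\pi(W)\leq A^{-7}.
\end{equation}

\begin{lemma}[Counting components]\label{lemCount}
If $\deg V\leq E^n$, then $\sum_{W\in\cW(V)}\pi(W)^{2n}\leq A^2$.
\end{lemma}

\begin{proof}
Put $\cB^+:=\cP(D,A^7+A^5)$. Say that a tuple $(\alpha_j,\beta_j)_{j=1}^n\in(\cB^+\times\cB)^n$ \emph{cuts out} $W$ if $W$ is a component of $V\cap V(\alpha_1-\beta_1,\ldots,\alpha_n-\beta_n)$. By~\eqref{eqBezout}, each tuple cuts out at most $E^{2n}$ varieties.

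Now fix $W\in\cW(V)$, a component of $V\cap V(f_1,\ldots,f_m)$. We may assume that the $f_i$ are linearly independent over $K$, so that $m\leq A$. After scaling, $f_i\in\cP(D,A)$. Let $\cB_W\subseteq\cB$ be a largest class for $W$. For every tuple $(\alpha_j,\beta_j)_j$ with entries in $\cB_W$, Lemma~\ref{lemCut} applies with $r=n$, $\phi_j=\alpha_j-\beta_j$, and $T=A^3$. By averaging, there is one choice of $\rho_1,\ldots,\rho_n$ that works for at least half of these tuples. As $\|\rho_j\|\leq A^5$, we have $\alpha_j+\rho_j\in\cB^+$. So at least $\frac12(\pi(W)|\cB|)^{2n}$ tuples cut out~$W$.

Summing over $W$ gives
\[
\sum_W\pi(W)^{2n}\leq2E^{2n}\big(|\cB^+|/|\cB|\big)^n\leq2E^{2n}(1+A^{-2})^{nA}\leq2eE^{2n}\leq A^2.\qedhere
\]
\end{proof}

The next lemma lets us use the elements of $\cB$ as digits.

\begin{lemma}[Choice of a base]\label{lemBase}
For every $Q\in\Qbar^n$ there is a $w\in\{A^{18},x_1^{2nD},\ldots,x_n^{2nD}\}$ with the following property. For $\beta_0,\ldots,\beta_{2n}\in\cB$, the value of $\sum_j\beta_jw^j$ at $Q$ determines $\beta_0(Q),\ldots,\beta_{2n}(Q)$.
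\end{lemma}

\begin{proof}
If $Dh(Q)\leq9\log A$, take $w=A^{18}$. Otherwise take $w=x_i^{2nD}$, where $h(q_i)\geq h(Q)/n$. In both cases
\[
h(w(Q))\geq9\log A+Dh(Q).
\]
Suppose the claim fails. Taking differences, we find $\phi_j\in\cP(D,2A^7)$, not all zero at $Q$, with $\sum_j\phi_j(Q)w(Q)^j=0$. Estimating place by place,
\[
h(\phi_0(Q),\ldots,\phi_{2n}(Q))\leq\log\Big(2A^7e^{c_K}\tbinom{n+D}{n}\Big)+Dh(Q)\leq\log(2A^8)+Dh(Q).
\]
Now~\eqref{eqRoot} gives $h(w(Q))\leq\log(4A^8)+Dh(Q)$. This is a contradiction, as $A>4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRandom}]
Put $\cU:=\cP(E,B)$ and $\cU^+:=\cP(E,B+A^{44n})$. By~\eqref{eqA}, $|\cU^+|\leq(1+1/A)^A|\cU|\leq e|\cU|$.

Fix $W\in\cW(V)$. Since $W$ is irreducible and $\cB$ is finite, we can choose $Q\in W(\Qbar)$ such that two elements of $\cB$ agree at $Q$ only if they agree on $W$. Take $w$ from Lemma~\ref{lemBase}, and for $\beta=(\beta_0,\ldots,\beta_{2n})\in\cB^{2n+1}$ put $s_\beta:=\sum_j\beta_jw^j$. Then
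\[
\deg s_\beta\leq(4n^2+1)D\leq E,\qquad\|s_\beta\|\leq(2n+1)A^{36n+7}\leq A^{44n}.
\]
Moreover, $s_\beta(Q)$ takes any given value for at most $(\pi(W)|\cB|)^{2n+1}$ tuples~$\beta$.

Let $\cU_W$ be the set of $u\in\cU$ such that $u+\theta$ vanishes on $W$. The map $(u,\beta)\mapsto(u-s_\beta,\beta)$ injects $\cU_W\times\cB^{2n+1}$ into the set of pairs $(u',\beta)\in\cU^+\times\cB^{2n+1}$ with $s_\beta(Q)=-u'(Q)-\theta(Q)$. Hence $|\cU_W|\leq\pi(W)^{2n+1}|\cU^+|$. By~\eqref{eqPi} and Lemma~\ref{lemCount},
\[
\sum_W|\cU_W|/|\cU|\leq e\,A^{-7}A^2\leq A^{-4}.\qedhere
\]
\end{proof}

We also need to know that test hypersurfaces leave some examples on a given variety.

\begin{lemma}[Existence of examples]\label{lemExist}
Let $X\subseteq\AA^n$ be non-empty of pure dimension $d\geq1$ with $\deg X\leq E^n$, and let $\theta_1,\ldots,\theta_d\in K[x]$ have degree at most $E$. Then $X\cap V(u_1+\theta_1,\ldots,u_d+\theta_d)$ is finite and non-empty for all $(u_1,\ldots,u_d)\in\cP(E,B)^d$ outside a proportion of at most $A^{-4}$.
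\end{lemma}

\begin{proof}
The part at infinity of $\overline X$ has dimension $d-1$. Intersect it successively with the zero sets of the degree $E$ parts of the $u_j+\theta_j$. At each step there are at most $E^{2n}$ components. On each of them some $x_i$ is not identically zero. Varying the coefficient of $x_i^E$ shows that the next form vanishes on this component with probability at most $1/B$. So outside a proportion $dE^{2n}/B\leq A^{-4}$, the $d$ projective hypersurfaces of degree $E$ have no common point on $\overline X$ at infinity. Their intersection with $\overline X$ is non-empty, projective, and contained in $\AA^n$, hence finite.
\end{proof}

\subsection{Explicit hypersurfaces}\label{secExplicit}

Let $\ell_{ia}$, for $1\leq i\leq n$ and $0\leq a\leq n$, be the first $n(n+1)$ primes, and let $\ell$ be the largest of them. For an integer $M\geq1$ define
\[
\Phi_M:=\sum_{i=1}^n\sum_{a=0}^n\big(2x_i^M\big)^{\ell_{ia}}.
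\]

\begin{theorem}[Containment in an explicit hypersurface]\label{thmExplicitHyp}
Let $n\geq2$, and let $W$ be a component of positive dimension of a variety $Y\subseteq\AA^n$ defined by polynomials of degree at most $D$. If $M>8n^6\ell D$, then $\Phi_M$ has a zero on $W$ but does not vanish on all of~$W$.
\end{theorem}

\begin{proof}
Intersecting $Y$ with $\dim W-1$ general hyperplanes reduces us to the case where $W$ is a curve. We work on its smooth projective model. Let $\delta=\deg W$, and let $\delta_i$ be the degree of the function $x_i$, with $\delta_i=0$ if $x_i$ is constant. Then $\delta_i\leq\delta\leq\sum_j\delta_j$. Fix $i$ with $\delta_i\geq\delta/n$.

Suppose that $\Phi_M$ is either identically zero or nowhere zero on $W$. Let $S$ consist of the points at infinity and the zeros of those $x_j$ that are not identically zero. Then $|S|\leq(n+1)\delta$. The non-zero functions among the $t_{ja}:=(2x_j^M)^{\ell_{ja}}$ and $-\Phi_M$ have all their zeros and poles in $S$, and their sum is zero. Partition them into minimal vanishing subsums. Each subsum has at least two terms.

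By Lemma~\ref{lemCurve}, $|S|+2\mathfrak g\leq3nD\delta$. So by Theorem~\ref{thmBM}, the quotient of two terms of one subsum has degree at most $\frac12n^2(n+1)^2\cdot3nD\delta\leq4n^5D\delta$. As $\deg t_{jb}=M\ell_{jb}\delta_j$, we obtain
\begin{equation}\label{eqClose}
|\ell_{ia}\delta_i-\ell_{jb}\delta_j|\leq\frac{4n^5D\delta}{M}<\frac{\delta_i}{2\ell}\qquad\text{if $t_{ia}$ and $t_{jb}$ lie in the same subsum.}
\end{equation}
In particular $t_{i0},\ldots,t_{in}$ lie in $n+1$ different subsums. At most one of these contains $-\Phi_M$, so at least $n$ of them contain a term $t_{jb}$ with $j\neq i$. Some $j$ occurs twice, say $t_{jb}$ together with $t_{ia}$ and $t_{jb'}$ together with $t_{ia'}$, where $a\neq a'$. Eliminating $\delta_j$ from the two inequalities~\eqref{eqClose} gives
\[
|\ell_{ia}\ell_{jb'}-\ell_{ia'}\ell_{jb}|\,\delta_i<\delta_i.
\]
Hence $\ell_{ia}\ell_{jb'}=\ell_{ia'}\ell_{jb}$. But the prime $\ell_{ia}$ does not divide the right hand side.
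\end{proof}

Given $D\geq1$ and $1\leq d\leq n$, put $D_0:=D$. For $j=1,\ldots,d-1$ define
\begin{equation}\label{eqPsi}
M_j:=\text{the least prime greater than }8n^6\ell D_{j-1},\qquad\Psi_j:=\Phi_{M_j},\qquad D_j:=\ell M_j.
\end{equation}
Write $\Psi=(\Psi_1,\ldots,\Psi_{d-1})$ and $D_*:=D_{d-1}$. Then $\deg\Psi_j=D_j$ and $h(\Psi)\leq\ell$. Bertrand's postulate gives $D_*\ll_nD$.

\begin{corollary}\label{corPsi}
Let $Y\subseteq\AA^n$ be defined by polynomials of degree at most $D$. If $\dim Y<d$, then $Y\cap V(\Psi)$ is finite. If $Y$ is non-empty of pure dimension $d$, then $Y\cap V(\Psi)$ is non-empty of pure dimension one.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmExplicitHyp} for $j=1,\ldots,d-1$ to $Y\cap V(\Psi_1,\ldots,\Psi_{j-1})$, which is defined by polynomials of degree at most $D_{j-1}$.
\end{proof}

The coefficient $2$ in $\Phi_M$ forces the points of $V(\Psi)$ to have large degree.

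\begin{lemma}[Degree bound]\label{lemRamified}
If $Q\in V(\Psi)(\Qbar)$ and $Q\neq0$, then $[\QQ(Q):\QQ]\geq M_1\cdots M_{d-1}$.
\end{lemma}

\begin{proof}
Let $\ord$ be the normalized valuation at a prime of $\QQ(Q)$ above $2$, and let $r=\ord2$. Let $M$ be one of the $M_j$. Since $\Phi_M(Q)=0$, two different non-zero terms of this sum have the same valuation, say $\ell_{ia}(r+M\ord q_i)=\ell_{i'a'}(r+M\ord q_{i'})$. As $0<|\ell_{ia}-\ell_{i'a'}|<M$, the prime $M$ divides $r$. The primes $M_j$ are distinct, and $r\leq[\QQ(Q):\QQ]$.
\end{proof}

\section{Proof by example scheme}\label{secScheme}

Throughout this section, $D\geq1$ and $H\geq\max(c_K,\log2D)$. We consider polynomials $f_1,\ldots,f_m,g\in K[x]$ with
\begin{equation}\label{eqSize}
\deg f_i\leq D,\qquad\deg g\leq D,\qquad h(f_1,\ldots,f_m)\leq H,\qquad h(g)\leq H,
\end{equation}
and we put $X=V(f_1,\ldots,f_m)$. If $X$ is irreducible over $K$, then its components are conjugate over $K$. In that case $g|_X\neq0$ implies $\dim(X\cap V(g))<\dim X$.

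\subsection{Robust main theorem}

\begin{definition}
Let $E$ and $B$ be as in~\eqref{eqParam}. A tuple $(u_1,\ldots,u_n)\in\cP(E,B)^n$ is \emph{evasive} if for each $j$ the polynomial $u_j$ vanishes on no member of $\cW(V(u_1,\ldots,u_{j-1}))$.
\end{definition}

This notion depends only on $K$, $n$, $D$, and $H$.

\begin{theorem}[Robust main theorem]\label{thmMain}
The proportion of tuples in $\cP(E,B)^n$ that are not evasive is at most $e^{-H}$.

Let $(u_1,\ldots,u_n)$ be evasive. Assume~\eqref{eqSize}, and let $X$ be irreducible over $K$ of dimension $d$. Let $v$ be a place of $K$, let $P\in\CC_v^n$ with $\max(1,|P|_v)\leq R$, and put
\begin{equation}\label{eqEps}
\log\eps:=-(3n)^{3n+9}\,k\,D^n(H+\log R).
\end{equation}
If $|f_i(P)|_v\leq\eps$ for all $i$, $|u_j(P)|_v\leq\eps$ for all $j\leq d$, and $|g(P)|_v\leq\eps$, then $g|_X=0$.
\end{theorem}

For $K=\QQ$ and $v=\infty$ this is Theorem~\ref{thmIntro}.

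\begin{proof}
Choose $u_1,\ldots,u_n$ in turn. By~\eqref{eqBezout}, Theorem~\ref{thmRandom} applies to each $V(u_1,\ldots,u_{j-1})$. So the proportion of failures is at most $nA^{-4}\leq e^{-H}$.

The polynomials $f_1,\ldots,f_m,g,u_1,\ldots,u_d$ have degree at most $E$, and together they have height at most $h:=2H+\log B+c_K$. We have
\[
h+c_K+16n\log2E\leq383n^3H
\]
and
\[
2(n+2)^{n+2}(5n^2)^n\cdot400n^3\leq7200\,n^5(15n^3)^n<(3n)^{3n+9}.
\]
So by Theorem~\ref{thmLoj} these polynomials have a common zero $Q\in\Qbar^n$.

Put $Y:=X\cap V(g)$. Choose a chain $Q\in W_d\subseteq W_{d-1}\subseteq\cdots\subseteq W_0$ in which $W_j$ is a component of $Y\cap V(u_1,\ldots,u_j)$. The polynomial $u_j$ vanishes on $W_j$. By evasiveness it does not vanish on $W_{j-1}$. Hence all inclusions are strict, and $\dim Y\geq\dim W_0\geq d$. Therefore $g|_X=0$.
\end{proof}

\begin{remark}[Finding the example]\label{remShift}
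For a given $X$, Lemma~\ref{lemExist} shows that $X\cap V(u_1,\ldots,u_d)$ is non-empty for nearly all tuples. Any close enough approximation to one of its points can serve as~$P$.

The example can also be placed near a given sketch. Fix $\theta_1,\ldots,\theta_d\in K[x]$ of degree at most $E$. Theorem~\ref{thmMain} and its proof remain valid with $u_j+\theta_j$ in place of $u_j$, if $H$ is replaced by $H+h(\theta_1,\ldots,\theta_d)$ in~\eqref{eqEps}. Suppose $x_1,\ldots,x_d$ are local coordinates at a smooth point $Q_0\in X(K_v)$. Take $\theta_j=Z(x_j-a_j)$, where $a_j\in K$ is close to the $j$-th coordinate of $Q_0$ and $Z\in K$ is $v$-adically large. The implicit function theorem then gives an example in $X(K_v)$ near~$Q_0$.
\end{remark}

\subsection{Reducible case and dimension}

Irreducibility and the value of $\dim X$ entered only in the last sentence of the proof of Theorem~\ref{thmMain}. The rest of that proof gives the following.

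\begin{corollary}[Arbitrary $X$]\label{corReducible}
Let $(u_1,\ldots,u_n)$ be evasive, assume~\eqref{eqSize}, and let $0\leq d\leq n$.
\begin{enumerate}
\item If $P$ satisfies the inequalities in Theorem~\ref{thmMain}, then $\dim(X\cap V(g))\geq d$.
\item Let $\dim X\leq d$ and let $Q\in X\cap V(u_1,\ldots,u_d)$. Then $g(Q)=0$ if and only if $g$ vanishes on a $d$-dimensional component of $X$ through~$Q$.
\end{enumerate}
\end{corollary}

Taking $g=0$ in the first part proves $\dim X\geq d$ by example, with no smoothness assumption.

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thmLower}]
The coordinates $y=(x_1,\ldots,x_{d-1},x_n)$ identify $X$ with $\AA^d$, and $x_i=x_n^{D^{n-i}}$ on $X$ for $i\geq d$. Expansions in base $D$ are unique, so the $N$ monomials of degree less than $D$ restrict to distinct monomials in $y$. Hence no non-zero polynomial of degree less than $D$ vanishes on~$X$.

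There are $J:=(\lfloor e^H\rfloor+1)^N\geq\max(4,e^{NH})$ polynomials of degree less than $D$ with integer coefficients in $[0,e^H]$. Their values at $P$ lie in a square of side $2Ne^HR^D$. Divide it into $t^2$ equal squares, where $t:=\lceil\sqrt J\,\rceil-1\geq\sqrt J/2$. As $t^2<J$, two of the polynomials have their values in the same small square. Their difference $g$ satisfies $|g(P)|\leq6NR^De^{H-NH/2}$.
\end{proof}

\begin{remark}
On this variety the upper bound is realized with $R=1$. In Remark~\ref{remShift} take $K=\QQ$ and $\theta_j=Zy_j$ with $Z=\lceil B^2\rceil$, so that $h(\theta_1,\ldots,\theta_d)\ll_nH$. The map $y\mapsto(-u_j/Z)_{j\leq d}$ sends $[-1,1]^d$ to itself. Any fixed point, which exists by Brouwer's theorem, is an example in $[-1,1]^n$.
\end{remark}

\subsection{Sufficiently generic points}\label{secGeneric}

In this subsection and the next, $H\geq\max(c_K,D)$, and $X$ is irreducible over $K$ of dimension $d\geq1$. With the notation of Section~\ref{secExplicit}, put
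\[
\Theta:=nD_*^{n-1}\big(2H+\ell+2D_*\log(n+1)\big).
\]
Then $D^{n-1}H\leq\Theta\ll_nD^{n-1}H$.

\begin{definition}
A point $Q\in X(\Qbar)$ is \emph{certified} if $\Psi(Q)=0$ and $\Delta(Q)h(Q)>\Theta$.
\end{definition}

\begin{theorem}[Criterion for genericity]\label{thmCriterion}
Assume~\eqref{eqSize}. If $Q$ is certified and $g(Q)=0$, then $g|_X=0$.
\end{theorem}

\begin{proof}
Suppose $g|_X\neq0$. By Corollary~\ref{corPsi}, $Z:=X\cap V(g,\Psi)$ is finite. It contains the $\Delta(Q)$ conjugates of $Q$ over $K$. So $\Delta(Q)h(Q)\leq h(Z)\leq\Theta$ by~\eqref{eqArith1}, and $Q$ is not certified.
\end{proof}

One way to meet the criterion is to prescribe a single coordinate.

\begin{theorem}[Robust theorem in closed form]\label{thmClosed}
Assume~\eqref{eqSize}. Let $P\in\CC_v^n$ with $\max(1,|P|_v)\leq R$. Suppose that for some $i$,
\[
p_i\in K\qquad\text{and}\qquad h(p_i)>\frac{k\,\Theta}{M_1\cdots M_{d-1}}.
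\]
Put
\[
\log\eps:=-40nk(n+2)^{n+2}D_*^n\big(h(p_i)+\log R\big).
\]
If all $f_j$, all $\Psi_j$, and $g$ have $v$-adic absolute value at most $\eps$ at $P$, then $g|_X=0$.
\end{theorem}

\begin{proof}
Since $M_1\cdots M_{d-1}\leq D_*^{n-1}$, we have $h(p_i)>2H+\ell+D_*$. The polynomials $f_j$, $\Psi_j$, $g$, and $x_i-p_i$ have degree at most $D_*$, and together they have height at most $2h(p_i)$. Also $2h(p_i)+c_K+16n\log2D_*\leq19n\,h(p_i)$. By Theorem~\ref{thmLoj} they have a common zero $Q\in\Qbar^n$.

We have $h(Q)\geq h(p_i)>0$, so $Q\neq0$. Lemma~\ref{lemRamified} gives $\Delta(Q)\geq M_1\cdots M_{d-1}/k$. Thus $Q$ is certified, and Theorem~\ref{thmCriterion} applies.
\end{proof}

As $M_j\geq D$, the threshold for $h(p_i)$ is $O_n(kD^{n-d}H)$. Examples always exist: $X\cap V(\Psi)$ is a curve by Corollary~\ref{corPsi}, so some coordinate takes all but finitely many values on it. This proves parts 1 and~3 of Theorem~\ref{thmIntroDet}.

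\subsection{Dichotomy}\label{secDichotomy}

The precision that a certified point requires is governed by
\[
\sigma(Q):=k\,\Delta(Q)\big(H+Dh(Q)+D\log(4n+4)\big).
\]

\begin{theorem}[Dichotomy]\label{thmDichotomy}
Assume~\eqref{eqSize}. Let $Q$ be certified, let $\sigma=\sigma(Q)$, and let $P\in\CC_v^n$ satisfy $|P-Q|_v\leq\frac13e^{-2\sigma}$. Then $D\log|P|_v\leq\sigma$, and
\[
|g(P)|_v\leq\tfrac13e^{-\sigma}\quad\text{if }g|_X=0,\qquad\qquad|g(P)|_v\geq\tfrac23e^{-\sigma}\quad\text{if }g|_X\neq0.
\]
\end{theorem}

\begin{proof}
Put $R:=2e^{k\Delta(Q)h(Q)}$. Then $|P|_v,|Q|_v\leq R$ and $D\log R\leq\sigma$. The polynomial $g$ has at most $(n+1)^D$ terms, with coefficients of absolute value at most $e^{kH}$. Hence
\[
|g(P)-g(Q)|_v\leq e^{kH}(n+1)^DDR^D\,|P-Q|_v\leq e^\sigma|P-Q|_v\leq\tfrac13e^{-\sigma}.
\]
This settles the case $g|_X=0$. Otherwise $g(Q)\neq0$ by Theorem~\ref{thmCriterion}. As $h(g(Q))\leq H+Dh(Q)+D\log(n+1)$, Liouville's inequality gives $|g(Q)|_v\geq e^{-\sigma}$.
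\end{proof}

The next theorem completes the proof of Theorem~\ref{thmIntroDet}. Its bound does not involve a radius~$R$.

\begin{theorem}[Certified examples of optimal size]\label{thmOptimal}
There is a certified point $Q\in X(\Qbar)$ with $\sigma(Q)\ll_nkD^nH$.
\end{theorem}

\begin{proof}
Let $C$ be a $K$-irreducible component of the curve $X\cap V(\Psi)$, and let $\delta=\deg C$. Apply Lemma~\ref{lemCut} to one component of $C$, with $V=\AA^n$, $r=n-1$, $\phi_j=0$, $T=2nD_*^n$, and a maximal linearly independent subset of the equations $f_i,\Psi_j$. We obtain $n-1$ polynomials over $K$ of degree at most $D_*$ and joint height $O_n(H)$. By conjugation, every component of $C$ is a component of their zero set. So~\eqref{eqBezout} and~\eqref{eqArith1} give
\begin{equation}\label{eqC}
\delta\leq D_*^{n-1},\qquad Dh(C)\ll_n\Theta,\qquad\Theta/\delta\geq H\geq D.
\end{equation}

Call a point $Q\in C(\Qbar)$ \emph{small} if $\Delta(Q)\leq D\delta$ and $\Delta(Q)h(Q)\leq\Theta$. We first show that small points can be cut out on $C$ by polynomials of controlled size. Put $D':=(n+1)D_*$. By Lemma~\ref{lemCurve} there are $2D\delta$ monomials of degree at most $D'$ that are linearly independent on $C$. If $Q$ is small, Lemma~\ref{lemSiegel} with $M=1$ and $r=\Delta(Q)$ gives a non-trivial $K$-linear combination $\phi$ of them with $\phi(Q)=0$ and
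\[
h(\phi)\leq H':=c_K+\frac{D'\Theta}{D\delta}+\log(2D\delta).
\]
By~\eqref{eqC}, $\max(c_K,D')\leq H'\ll_n\Theta/\delta$. As $C$ is irreducible over $K$, the set $C\cap V(\phi)$ is finite. So every small point belongs to $\cW(C)$, formed with the parameters $(D',H')$.

Let $E'$ and $B'$ be given by~\eqref{eqParam} for these parameters. Let $z$ be the least positive integer with
\[
\log z>\log B'+c_K+n\log2E'+\frac{E'\Theta}{D\delta}.
\]
Then $E'\ll_nD$ and $\log z\ll_n\Theta/\delta$. Apply Theorem~\ref{thmRandom} and Lemma~\ref{lemExist} to $C$, with $\theta=-z$. For more than half of all $u\in\cP(E',B')$, the set $C\cap V(u-z)$ is finite, non-empty, and free of small points. Let $Q$ be any point of such a set.

From
\[
\log z=h(u(Q))\leq\log B'+c_K+n\log2E'+E'h(Q)
\]
we get $h(Q)>\Theta/(D\delta)$. If we had $\Delta(Q)h(Q)\leq\Theta$, it would follow that $\Delta(Q)<D\delta$, and $Q$ would be small. Hence $Q$ is certified.

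Finally, $\Delta(Q)\leq E'\delta\ll_nD^n$. By~\eqref{eqArith2} and~\eqref{eqC},
\[
\Delta(Q)h(Q)\leq E'h(C)+\big(h(u-z)+E'\log(n+1)\big)\delta\ll_n\Theta\ll_nD^{n-1}H.
\]
These two bounds give $\sigma(Q)\ll_nkD^nH$.
\end{proof}

\section{Discussion}

\subsection{Limits of the results}

\paragraph{Constants.}
The gain is asymptotic. For an instance as small as Thales' theorem, the bounds in~\cite{Mat} are better than ours. Now suppose that $D\geq2$, $H$, and $R$ are bounded, and that $d$ and $m$ are proportional to $n$, as in a long ruler and compass construction with many free points. Then Theorem~\ref{thmMain} needs $2^{O(n\log n)}$ digits, against $2^{\Omega(n^2)}$ in~\cite{Mat}. The deterministic results give no gain in this regime, since $D_*/D$ grows exponentially with~$d$.

\paragraph{Range of sharpness.}
Upper and lower bounds agree for $K=\QQ$ and $v=\infty$, up to a factor depending on $n$. We have not determined the best dependence on $n$ or $K$, nor the exact order for $H<\log2D$.

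\paragraph{Finding an example.}
The test equations are not linear, so an example is harder to compute than a point with $d$ prescribed coordinates. The examples in Sections~\ref{secGeneric} and~\ref{secDichotomy} need not be real.

\subsection{Future problems}

\paragraph{An optimal scheme in closed form.}
An evasive tuple can be found by a finite search, since only finitely many polynomials over $K$ have bounded degree and height. We were not able to write one down. A formula for such a tuple would remove the factor $D^{n-d}$ that separates Theorem~\ref{thmClosed} from the optimum.

\paragraph{Prescribed coordinates.}
Does a precision of $O_n(D^nH)$ digits suffice, simultaneously for all instances, if the first $d$ coordinates of a bounded example are fixed random real numbers?

\end{document}
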